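\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,vscale=0.7,hscale=0.8]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\rH}{\mathrm H}
\newcommand{\Ch}{\check{\mathrm C}}
\newcommand{\Hh}{\check{\mathrm H}}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\rig}{^{\mathrm{rig}}}
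\newcommand{\lin}{^{\mathrm{lin}}}
\newcommand{\Lq}{(\mathrm L_q)}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{GAGA theorems for cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the coherent cohomological dimension of an algebraic variety, not assumed proper, with that of its analytifications.
The main result is a transfer theorem from non-archimedean to complex geometry.
If the structure sheaf of a quasi-affine complex variety has no cohomology above degree $q$ after rigid analytification over $\C(\!(t)\!)$, then no coherent analytic sheaf on the associated complex space has cohomology above degree $q$.
Nothing is assumed about the singularities or the boundary, and the hypothesis is equivalent to a linear degree bound for algebraic \v Cech coboundaries.
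Over a non-archimedean field of positive characteristic, we prove that analytification never increases the cohomological dimension of a separated scheme of finite type.
Over $\C$, the same inequality for quasi-projective varieties is reduced to the degree bound, which we verify in two classes of examples but do not prove in general.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Serre's GAGA theorems \cite{Ser56} have been extended to higher stacks in \cite{PY16} and to derived stacks in \cite{Por19}.
These extensions all keep the hypothesis of properness.
On a non-proper variety the algebraic and the analytic cohomology groups differ, and there are coherent analytic sheaves with no algebraic model.
One can still hope to compare the range of degrees in which cohomology occurs.

For a scheme or an analytic space $Y$, let $\cd(Y)$ be the least $q\ge 0$ such that $\rH^i(Y,\cG)=0$ for all $i>q$ and all coherent sheaves $\cG$ on $Y$.
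The comparison of $\cd(X)$ with $\cd(X\an)$ goes back to Hartshorne \cite[Chapter VI]{Har70}, \cite{Har71}.
Serre's example of a Stein surface which is not affine shows that the two can differ.
The basic question is whether one always has
\begin{equation} \label{eq:question}
	\cd(X\an)\le \cd(X) .
\end{equation}
When $\cd(X)=0$, this is Cartan's Theorem B.

Beyond that case there are two difficulties.
An analytic cocycle has essential singularities, so one must solve infinitely many algebraic coboundary equations and add the solutions; algebraic vanishing says nothing about their size.
Moreover, a coherent analytic sheaf need not be a quotient of a sum of algebraic ones.
The usual way around both is to construct a $q$-convex exhaustion \cite{AG62}.
However, Ottem \cite{Ott12} showed that algebraic vanishing does not imply the corresponding positivity of curvature, even for line bundles.

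\bigskip
\paragraph{\textbf{Main results}}

The \emph{height} of a regular function on an affine scheme is the least degree of a polynomial expressing it in fixed generators.
Our first result replaces convexity by a condition on heights.

\begin{thm}[cf.\ Section \ref{sec:GAGA}] \label{thm:transfer}
Let $X$ be a quasi-affine scheme of finite type over $\C$, and let $q\ge 0$.
Let $X\an$ be its complex analytification and $X\rig$ its rigid analytification over $\C(\!(t)\!)$.
The following conditions are equivalent:
\begin{enumerate}
	\item there is a constant $C$ such that every \v Cech cocycle of $\cO_X$ of degree $>q$ and height $\le m$, with $m\ge1$, is the coboundary of a cochain of height $\le Cm$;
	\item $\rH^i(X\rig,\cO)=0$ for $i>q$;
	\item $\cd(X\rig)\le q$.
\end{enumerate}
They imply that $\rH^i(X\an,\cG)=0$ for every coherent analytic sheaf $\cG$ and every $i>q$.
In particular,
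\[ \cd(X\an)\le\cd(X\rig) . \]
\end{thm}

The cover used in (1) is specified in Section \ref{sec:review}.
Condition (1) concerns only degrees, and only the structure sheaf.
The theorem says that convergence, and the passage to non-algebraic sheaves, then follow.
It applies to any quasi-projective scheme through a cone over it (Lemma \ref{lem:cone}).

In positive characteristic the method answers question \eqref{eq:question} completely.

\begin{thm}[cf.\ Section \ref{sec:GAGA}] \label{thm:charp}
Let $\bK$ be a non-archimedean field of characteristic $p>0$, and let $X$ be a separated scheme of finite type over $\bK$.
Then $\cd(X\an)\le\cd(X)$.
Equality holds if $\bK=k(\!(t)\!)$ and $X$ is defined over $k$.
\end{thm}

In Section \ref{sec:applications} we check condition (1) for open subsets of reductive quotients of smooth affine varieties, and for cones over complements of $q$-ample divisors.
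We also record the consequence for derived schemes.

We do not prove \eqref{eq:question} for all complex varieties.
For quasi-projective varieties, Theorem \ref{thm:transfer} reduces it to a problem of commutative algebra: \emph{does $\cd(X)\le q$ always imply condition} (1)?
The Frobenius argument behind Theorem \ref{thm:charp} does not lift directly to characteristic zero.
Indeed, for the hypersurface $x^2y^2z^2=ax^3+by^3+cz^3$, the local cohomology $\rH^3_{(x,y,z)}(\cO)$ vanishes in every positive characteristic but not over $\C$ \cite{Rob94}.

The proof of Theorem \ref{thm:transfer} has three steps.
In Section \ref{sec:thick} we show that (1) passes, with uniform constants, to all infinitesimal neighborhoods of $X$ in an affine space.
Differential operators act on these neighborhoods, and in Section \ref{sec:norms} we use them to turn bounds on heights into bounds on norms.
The idea is that a single badly conditioned equation would produce so many others that a nonzero polynomial with integer coefficients would be too small.
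In Section \ref{sec:local} we attach to every coherent analytic sheaf a quasi-coherent sheaf on a non-noetherian scheme, and we show that its cohomology controls that of the analytic sheaf.

\bigskip
\paragraph{\textbf{Relation to other works}}

Algebraic cohomological dimension was studied by Hartshorne \cite{Har70} and, inside a smooth ambient variety, by Ogus \cite{Ogu73}.
For a smooth ambient space, algebraic and analytic local cohomology of the structure sheaf are related by a theorem of Mebkhout \cite{Meb77}.
Clausen and Scholze \cite{CS26} compare algebraic and analytic derived categories without properness; we do not use their formalism.
I have not found Theorems \ref{thm:transfer} and \ref{thm:charp} in the literature.

Several tools are adapted from elsewhere.
Rings of moderate sequences modulo negligible ones come from the work of Robinson and Colombeau; see \cite{Col84}.
The use of Frobenius to make a vanishing theorem uniform goes back to \cite{PS73}, and is central in \cite{Tot13}.
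Section \ref{sec:thick} is an effective form of the Taylor expansion underlying Kashiwara's equivalence.
Lemma \ref{lem:Bernstein} is a quantitative version of Joseph's proof of Bernstein's inequality \cite[Chapter 9]{Cou95}.
Lemma \ref{lem:Gelfond} uses Gelfond's method of resultants \cite{Gel60}; much finer criteria with multiplicities appear in \cite{LR01}.
Both lemmas are proved in the appendix.

\bigskip
\paragraph{\textbf{Notations and conventions}}

Non-archimedean fields are complete and nontrivially valued.
We write $\delta$ for \v Cech differentials.
The Koszul complex $\Kos(g)$ of a tuple $g=(g_1,\dots,g_r)$ is placed in homological degrees $0,\dots,r$, and its differential is $d$.
We put $g^l=(g_1^l,\dots,g_r^l)$.
The constant $C$ may change from one line to the next.
Sequences are indexed by $n$, which is usually omitted.

\section{Review of \v Cech complexes} \label{sec:review}

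Let $k$ be a field and $S=k[z_1,\dots,z_N]$.
Let $y_0,\dots,y_b$, with $b\ge1$, be some of the variables, and let $f_1,\dots,f_r$ be nonzero generators of an ideal $I$.
We consider
\[ X=V(I)\smallsetminus V(y_0,\dots,y_b) , \]
with its cover by the affine open sets $\{y_j\ne0\}$.
Every quasi-affine scheme of finite type has this form.
For $J\subset\{0,\dots,b\}$ put $y_J=\prod_{j\in J}y_j$.

The \emph{height} of a Laurent polynomial is the maximum of $\sum|\alpha_i|$ over its monomials $z^\alpha$.
Up to a bounded factor, this agrees with the definition in the introduction.
If $k$ is a valued field, the \emph{norm} of a Laurent polynomial is the $\ell^2$-norm of its coefficients.
We will use freely that, for a fixed ideal $\fa$ with fixed generators, an element of $\fa S[1/y_J]$ of height $\le m$ is a combination of the generators with coefficients of height $O(m)$.
This follows by division by a Gr\"obner basis for an order refining the degree.

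\begin{defin}
The ideal $I$ satisfies $\Lq$ if there is $C$ with the following property.
Let $v$ be a \v Cech cochain of $S$ of degree $>q$ and height $\le m$, with $m\ge1$, such that $\delta v\equiv0$ modulo $I$.
Then $v\equiv\delta w$ modulo $I$ for some $w$ of height $\le Cm$.
\end{defin}

This is condition (1) of Theorem \ref{thm:transfer}.
We encode such bounds in two rings.

\begin{defin} \label{def:rings}
Let $m=(m_n)$ be a sequence of positive integers.
\begin{enumerate}
	\item $S\lin$ is the ring of sequences in $S$ of height $O(m)$.
	\item Suppose that $k$ is valued, and let $\varrho=(\varrho_n)$ tend to $+\infty$.
	An element of $S\lin$ is \emph{moderate} if its norm is at most $\varrho^{O(m)}$.
	It is \emph{negligible} if, for every $c$, its norm is eventually at most $\varrho^{-cm}$.
	We let $S^\sharp$ be the ring of moderate sequences modulo negligible ones.
\end{enumerate}
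\end{defin}

Let $\Lambda$ be either ring.
It contains the elements $y_j^m$, and $\Lambda[1/y_J^m]$ is obtained by applying the same definition to $S[1/y_J]$.
For a $\Lambda$-module or a complex $M$, let $\Ch(M)$ be the alternating \v Cech complex with terms $M[1/y_J^m]$, $J\neq\emptyset$, and let $\Hh^i(M)$ be its cohomology.
Thus $\Hh^i$ is quasi-coherent cohomology on the quasi-affine scheme
\[ U_\Lambda=\Spec(\Lambda)\smallsetminus V(y_0^m,\dots,y_b^m) . \]
The ideal $I$ satisfies $\Lq$ if and only if $\Hh^i(S\lin/IS\lin)=0$ for all $i>q$ and all sequences $m$.
Indeed, counterexamples for $C=1,2,\dots$ give, along a subsequence, a nonzero class.

Let
\[ \cP=S[1/y_0\cdots y_b]\Big/\sum_j S[1/y_0\cdots\widehat{y_j}\cdots y_b] . \]
It has a basis of monomials, namely those in which every $y_j$ has a negative exponent.
Heights and norms therefore make sense in $\cP$, and Definition \ref{def:rings} gives a $\Lambda$-module $\cP_\Lambda$.

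\begin{lem} \label{lem:sorite}
Let $g$ be a finite tuple in $\Lambda$.
\begin{enumerate}
	\item For $i\ge1$ one has $\Hh^i(\Kos(g))\simeq\rH_{b-i}(\Kos(g)\otimes\cP_\Lambda)$.
	\item Suppose that $\Hh^i$ vanishes for all $i>q$ on $\Lambda/(g)$, or on $\Kos(g)$.
	Then it vanishes for all $i>q$ on every module killed by $(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Decompose $\Ch(\Lambda)$ according to the set of $j$ for which $y_j$ has a negative exponent.
The usual homotopies do not change monomials.
They show that the cohomology is $\Lambda$ in degree $0$, is $\cP_\Lambda$ in degree $b$, and is zero otherwise.
This gives (1), since $\Kos(g)$ lies in cohomological degrees $\le0$.

The functor $\Ch$ is exact, commutes with direct sums and has finite length.
In the first case of (2), resolve the given module $M$ by free $\Lambda/(g)$-modules.
In the second, $M$ is a direct summand of $M\otimes\Kos(g)$, and we resolve $M$ by free $\Lambda$-modules.
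\end{proof}

In particular, if $I$ satisfies $\Lq$, then so does every ideal containing $I$.

\section{Thickenings} \label{sec:thick}

In this section $k$ has characteristic zero and $\Lambda=S\lin$.
Let $Y$ be a closed subset of $\Spec(S)$, with radical ideal $\fa$.
We say that a $\Lambda$-module is \emph{$Y$-torsion} if for every $a\in\fa$ it is killed by $a^{Cm}$ for some integer $C$.
It is enough to check this on generators of $\fa$.
When $m$ is unbounded, such a module need not be killed by any power of $\fa$.

\begin{thm} \label{thm:thick}
Suppose that $I$ satisfies $\Lq$, and let $Y\subset V(I)$ be closed.
Then $\Hh^i(M)=0$ for every $Y$-torsion module $M$ and every $i>q$.
\end{thm}

\begin{proof}
We use descending induction on $i$ and noetherian induction on $Y$; the cases $i>b$ and $Y=\emptyset$ are clear.
By the first induction, $\Hh^i$ is right exact on $Y$-torsion modules.

Suppose that $Y=Y_1\cup Y_2$ with both $Y_j$ smaller.
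Let $a_j$ generate the ideal of $Y_1$.
For $C$ large, the submodule $\sum a_j^{Cm}M$ is $Y_2$-torsion and the quotient is $Y_1$-torsion.
We may therefore assume that $\fa$ is prime, say of height $c$.

For $l=Cm$, let $\fb\subset\Lambda$ be the ideal of sequences which are combinations of products of $l$ generators of $\fa$, with coefficients of height $O(m)$.
The module $\Lambda/\fb$ is $Y$-torsion, and any given $Y$-torsion module is killed by $\fb$ when $C$ is large.
By right exactness it suffices to treat $M=\Lambda/\fb$.

Since $Y$ is generically smooth, we can reorder the variables and find $a_1,\dots,a_c\in\fa$ and $g\notin\fa$ such that $g$ is a multiple of $\det(\partial a_j/\partial z_{j'})_{j,j'\le c}$ and
\[ g\fa\subset\fc:=(a_1,\dots,a_c) . \]
The functions $a_1,\dots,a_c,z_{c+1},\dots,z_N$ are \'etale coordinates where $g\ne0$.
Let $D_1,\dots,D_c$ be the corresponding derivations $\partial/\partial a_j$.
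They commute with each other and with $\delta$, and $gD_j$ preserves $S$.
Hence $D_j$ maps $g^\nu\fc^{\mu}$ into $g^{\nu-2}\fc^{\mu-1}$, and it raises the heights of the coefficients by a bounded amount.
In the computation below all heights are $O(m)$, uniformly in the multi-indices.

Put
\[ \sigma=\sum_{|e|<l}\frac{(-a)^e}{e!}D^e . \]
The binomial formula and the Leibniz rule give
\begin{equation} \label{eq:Taylor}
	\varphi\equiv\sum_{|e|<l}\frac{a^e}{e!}\,\sigma(D^e\varphi)\pmod{\fc^l},
	\qquad
	\sigma(a_j\psi)=a_j\sum_{|e|=l-1}\frac{(-a)^e}{e!}D^e\psi .
\end{equation}
The difference in the first formula is a combination of the terms $a^eD^e\varphi$ with $l\le|e|<2l$.

Let $v\in\Ch^i(\Lambda)$ be a cocycle modulo $\fb$, and put $\varphi=g^{6l}v$.
The components of $\delta\varphi$ lie in $g^{5l}\fc^l$.
For $|e|<l$ we can thus write $D^e\varphi=g^{3l}v_e$, where $v_e$ is a cocycle modulo $\fa$.
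Since $\fa$ satisfies $\Lq$, we have $v_e=\delta w_e+x_e$ with $x_e\equiv0$ modulo $\fa$.
The components of $g^{3l}x_e$ lie in $g^{2l}\fc$.
By the second formula in \eqref{eq:Taylor}, those of $\sigma(g^{3l}x_e)$ lie in $\fc^l$, with no denominator $g$.
The first formula now gives
\[ g^{6l}v\equiv\delta\Big(\sum_{|e|<l}\frac{a^e}{e!}\,\sigma(g^{3l}w_e)\Big)\pmod{\fb} . \]
So $g^{6l}$ kills $\Hh^i(M)$.
On the other hand, $M/g^{6l}M$ is $(Y\cap V(g))$-torsion.
By induction and right exactness, $g^{6l}$ is surjective on $\Hh^i(M)$.
Hence $\Hh^i(M)=0$.
\end{proof}

For a tuple $g$ in $S$, write $\cK(g)=\Kos(g)\otimes_S\cP$.
Heights and norms are taken with respect to its monomial basis.

\begin{cor} \label{cor:Koszul_linear}
Suppose that $I$ satisfies $\Lq$.
There is $\lambda$ such that, for $p<b-q$ and $h\ge l\ge1$, every cycle of height $\le h$ in $\cK_p(f^l)$ is the boundary of an element of height $\le\lambda h$.
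\end{cor}

\begin{proof}
For any sequences $l\le m$, the homology modules of $\Kos(f^l)$ over $\Lambda$ are $V(I)$-torsion.
Theorem \ref{thm:thick} gives $\Hh^i(\Kos(f^l))=0$ for $i>q$.
By Lemma \ref{lem:sorite}(1), $\Kos(f^l)\otimes\cP_\Lambda$ is exact in degrees $p<b-q$.
Counterexamples for $\lambda=1,2,\dots$ would contradict this, with $m$ the sequence of their heights $h$.
\end{proof}

\section{From heights to norms} \label{sec:norms}

In this section $k=\C$ and $I$ satisfies $\Lq$.
Our goal is the following theorem.

\begin{thm} \label{thm:norms}
For all sequences $m$ and $\varrho$ as in Definition \ref{def:rings}, and every $S^\sharp$-module $M$ killed by $I$, one has $\Hh^i(M)=0$ for $i>q$.
\end{thm}

We first obtain norm estimates for a small perturbation of the equations $f$.
We then carry them back to $f$, using the fact that high powers of nearby equations almost divide each other.

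\subsection{Differential operators}

Fix an integer $m\ge1$ and put $\xi_j=m^{-1}\partial/\partial z_j$.
Let $W_\nu$ be the subspace of the Weyl algebra whose basis consists of the $z^\alpha\xi^\beta$ with $|\alpha|+|\beta|\le\nu$.

Write $\cP=P'/P''$ as in its definition.
For $E\subset\{1,\dots,r\}$ put $f_E=\prod_{j\in E}f_j$.
We can identify the summand of $\cK(f^l)$ indexed by $E$ with $f_E^lP'/f_E^lP''$.
The differentials, and the natural maps $\cK(f^l)\to\cK(f^{l-1})$, are then induced by inclusions.
A differential operator of order $\le\nu$ sends $f_E^lP'$ into $f_E^{l-\nu}P'$, and similarly for $P''$.
Thus every $A\in W_\nu$ defines a map of complexes
\[ A\colon\cK(f^l)\longrightarrow\cK(f^{l-\nu}) \qquad(l\ge\nu), \]
and these maps are compatible with products.

In the monomial basis, $\xi_j$ acts on the summand $E$ by
\[ x\longmapsto m^{-1}\big(f_E\,\partial_jx+l\,x\,\partial_jf_E\big) . \]
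Consequently, if $l=O(m)$, a basis element of $W_m$ sends elements of height $O(m)$ to elements of height $O(m)$, and multiplies their norm by at most $C^m$.
These bounds are uniform when the coefficients of $f$ vary in a bounded set.

\subsection{Estimates for a nearby conjugate}

Two points of $\C^M$ are \emph{conjugate} if they satisfy the same polynomial relations over $\Q$.
We apply this to the list of the nonzero coefficients of $f$.
Corollary \ref{cor:Koszul_linear} is a statement of linear algebra over the field they generate.
It therefore holds, with the same $\lambda$, for every conjugate $f'$ of $f$.

\begin{prop} \label{prop:conjugate}
Fix $p<b-q$ and $h\ge1$.
There is $h'$, and for every $\eta>0$ there is $\varepsilon_0(\eta)>0$, with the following property.
For $0<\varepsilon\le\varepsilon_0(\eta)$ and every integer $m\ge1$, one can find a conjugate $f'$ of $f$, at distance $\le\varepsilon$ from $f$, such that the following holds for all $\theta>0$.
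If $v\in\cK_p(f'^{3m})$ has height $\le hm$ and
\[ \|v\|\le1,\qquad\|dv\|\le\theta , \]
then its image $\bar v$ in $\cK_p(f'^m)$ can be written $\bar v=dw+e$, where $w$ and $e$ have height $\le h'm$ and
\[ \|w\|\le\varepsilon^{-\eta m},\qquad\|e\|\le\theta\,\varepsilon^{-\eta m} . \]
\end{prop}

\begin{proof}
The constants $C$ in this proof do not depend on $m$, $\eta$, $\varepsilon$ or $\theta$.
Choose $h_1\ge2$ such that $W_m$ sends elements of height $\le hm$ in $\cK(f'^{3m})$ to elements of height $\le h_1m$ in $\cK(f'^{2m})$.
In the latter complex, let $d_0$ be the restriction of $d$ to elements of degree $p$ and height $\le h_1m$.
Let $d_1$ be its restriction to elements of degree $p+1$ and height $\le\lambda h_1m$.
For every conjugate $f'$ we have $\ker d_0\subset\operatorname{im}d_1$, and the ranks of $d_0$ and $d_1$ are the same as for $f$.

Both matrices have $O(m^N)$ rows and columns.
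Their entries are integer polynomials in the coefficients of $f'$, of degree $\le2m$ and with coefficients at most $C^m$.
For each matrix choose a largest minor which does not vanish at $f$, and let $P$ be the product of these two minors.
Its size, in the sense of Lemma \ref{lem:Gelfond}, is at most $Cm^{N+1}$.
Let $c$ be the constant of Lemma \ref{lem:Bernstein}.
If $\varepsilon$ is small in terms of $\eta$, Lemma \ref{lem:Gelfond} provides a conjugate $f'$ at distance $\le\varepsilon$ with
\begin{equation} \label{eq:minor}
	|P(f')|\ge\varepsilon^{c\eta m^{N+1}/8} .
\end{equation}
We fix this $f'$.

Call a nonzero singular value of $d_0$ or $d_1$ \emph{small} if it is less than $\varepsilon^{\eta m/2}$.
All singular values are at most $C^m$, and $|P(f')|$ is at most the product of the nonzero ones.
If more than $cm^N$ of them were small, we would get
\[ |P(f')|\le C^{m^{N+1}}\varepsilon^{c\eta m^{N+1}/4} . \]
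For small $\varepsilon$ this contradicts \eqref{eq:minor}.
So there are at most $cm^N$ small singular values.
Let $Z\subset\cK_p(f'^{2m})$ be spanned by the corresponding singular vectors, taken in the source of $d_0$ and in the target of $d_1$.

Let $v$ be as in the statement and let $B$ be a basis element of $W_m$.
Then $\|Bv\|\le C^m$ and $\|d_0Bv\|\le C^m\theta$.
Apply the singular value decomposition of $d_0$ to $Bv$, and then that of $d_1$ to its component in $\ker d_0$.
We obtain
\[ Bv=dw_B+e_B+x_B , \]
where
\[ x_B\in Z,\qquad\|w_B\|\le C^m\varepsilon^{-\eta m/2},\qquad\|e_B\|\le C^m\theta\,\varepsilon^{-\eta m/2} . \]
Choose $h'\ge h_1$ such that $W_m$ sends elements of height $\le\max(1,\lambda)h_1m$ to elements of height $\le h'm$.

Let $u$ be any linear form on $\cK_p(f'^m)$ satisfying
\[ |u(dw)|\le\|w\|,\qquad|u(e)|\le\|e\|/\theta \]
for all $w$ and $e$ of height $\le h'm$.
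Define a linear form on $W_{2m}$ by $\varphi(Q)=u(Qv)$.
For basis elements $A,B$ of $W_m$,
\[ \varphi(AB)=u(Ax_B)+\big(u(dAw_B)+u(Ae_B)\big) . \]
The first term defines a matrix of rank at most $\dim Z\le cm^N$.
The second is bounded by $C^m\varepsilon^{-\eta m/2}$.
For small $\varepsilon$, Lemma \ref{lem:Bernstein} gives
\[ |u(\bar v)|=|\varphi(1)|\le C^m\varepsilon^{-\eta m/2}\le\varepsilon^{-\eta m} . \]
This holds for all such $u$.
By the Hahn--Banach theorem, $\varepsilon^{\eta m}\bar v$ lies in the compact convex set of elements $dw+e$ with $w,e$ of height $\le h'm$ and $\|w\|+\|e\|/\theta\le1$.
\end{proof}

\subsection{Return to the original equations}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
Write $\cK^\sharp(f^l)=\Kos(f^l)\otimes\cP_{S^\sharp}$.
By Lemma \ref{lem:sorite}, it is enough to show that $\rH_p(\cK^\sharp(f^m))=0$ for $p<b-q$.
We first prove that the natural map
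\begin{equation} \label{eq:natural}
	\rH_p(\cK^\sharp(f^{12m}))\longrightarrow\rH_p(\cK^\sharp(f^m))
\end{equation}
is zero.

The binomial formula gives $A,A'\in\Z[F,G]$, of degree $O(m)$ and with coefficients at most $C^m$, such that
\[ (F+G)^{2m}\equiv F^mA,\qquad F^{12m}\equiv(F+G)^{6m}A'\pmod{G^m} . \]
Since $F$ is not a zero divisor modulo $G^m$, it follows that $AA'(F+G)^{4m}\equiv F^{11m}$ modulo $G^m$.
Let $f'$ be at distance $\le\varepsilon\le1$ from $f$, and substitute $(f_j,f'_j-f_j)$ for $(F,G)$.
Multiplying the summand $E$ by the product over $j\in E$ of the resulting values of $A'$, or of $A$, we get linear maps
\[ \alpha'\colon\cK(f^{12m})\to\cK(f'^{6m}),\qquad\alpha\colon\cK(f'^{2m})\to\cK(f^m) . \]
They have norm $\le C^m$ and raise heights by $O(m)$.
Up to operators of norm $\le C^m\varepsilon^m$, they commute with $d$, and their composition with $\cK(f'^{6m})\to\cK(f'^{2m})$ is the natural map.

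Let $v$ represent a cycle of $\cK^\sharp_p(f^{12m})$.
Multiplying by an invertible scalar of $S^\sharp$, we may assume that $\|\alpha'v\|\le1$ for all $f'$ as above.
Choose $h$ such that $\alpha'v$ has height $\le2hm$.
Let $c_n\to\infty$ so slowly that $1/\varrho_n\le\varepsilon_0(1/c_n)$ for large $n$.
Apply Proposition \ref{prop:conjugate}, for each large $n$, with
\[ \eta=1/c_n,\qquad\varepsilon=\varrho_n^{-c_n} , \]
and with $2m_n$ in place of $m$.

With these choices $C^m\varepsilon^m$ is negligible, while $\varepsilon^{-2\eta m}=\varrho^{2m}$ is moderate.
In particular $d\alpha'v$ is negligible.
The image of $\alpha'v$ in $\cK(f'^{2m})$ is therefore $dw+e$, with $w$ moderate and $e$ negligible.
Applying $\alpha$, we see that the image of $v$ in $\cK^\sharp(f^m)$ is $d(\alpha w)$.
So \eqref{eq:natural} is zero.

For two elements $g,g'$ of a ring there is a fiber sequence $\Kos(g')\to\Kos(gg')\to\Kos(g)$.
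Using it repeatedly, we find that the fiber of $\Kos(f^{12m})\to\Kos(f^m)$ is a finite iterated extension of copies of $\Kos(f^m)$.
Hence \eqref{eq:natural} is surjective as soon as $\rH_{p-1}(\cK^\sharp(f^m))=0$.
The theorem follows by induction on $p$, starting from $p=-1$.
\end{proof}

\section{Asymptotic sections of analytic sheaves} \label{sec:local}

Let $\bK$ be $\C$ or a non-archimedean field.
Let $X$ be a separated scheme of finite type over $\bK$, and let $\cG$ be a coherent sheaf on $X\an$.
Only finitely many affine open subsets of $X$, fixed in advance, will be involved.

Choose $\rho_0\in|\bK|$ with $\rho_0\ge16$, and put $\rho_s=\rho_0^{2^s}$.
For each affine open $V$ choose a closed embedding in an affine space, and let $V(\rho)\subset V\an$ be the preimage of the open polydisc of radius $\rho$.
We write the proofs for $\bK=\C$.
In the non-archimedean case, the inequalities defining subsets must be read as weak inequalities, and the factor $2$ in them must be dropped.
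All the bounded subsets considered are then affinoid.

We use the following standard facts \cite{GR79,Kie67}.
The sheaf $\cG$ is acyclic on $V\an$ and on $V(\rho)$.
Its sections on $V\an$ are dense in $\cG(V(\rho))$, and finitely many of them generate $\cG$ on $V(\rho)$.
Spaces of sections are Fr\'echet spaces, and boundedness can be checked on a finite cover.
On the subsets considered, a continuous surjection between spaces of sections lifts bounded sets to bounded sets.
Indeed, these are Banach spaces in the non-archimedean case, and over $\C$ their bounded sets are relatively compact.

Choose an increasing sequence of seminorms $|\cdot|_s$, where $|\cdot|_s$ is a continuous seminorm on $\cG(V(\rho_{s+1}))$ whose unit ball is bounded in $\cG(V(\rho_s))$.
Over $\C$ this is possible because restriction is a compact operator.
For $V'\subset V$ there is an integer $c_0\geq 0$ such that
\begin{equation} \label{eq:shift}
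	\big|g|_{V'}\big|_s\le\kappa\,|g|_{s+c_0} .
\end{equation}
Here and below, $\kappa$ denotes a constant depending only on $\cG$ and on the radii involved.
We say that a section is \emph{bounded by $M$} on a subset if it lies in $M$ times a bounded set depending only on the same data.

For a given $\tau$, only finitely many of the constants $\kappa$ below involve only radii $\le\rho_{3\tau}$.
We fix a function $\Phi\ge1$ such that these constants are at most $2^{\Phi(\tau)}$.

\begin{defin}
A \emph{scale} is a pair of sequences of integers $(\tau,m)$ with $\tau\to\infty$ and $m\ge\Phi(\tau)$.
A sequence $g$ in $\cG(V\an)$ is
\begin{enumerate}
	\item \emph{moderate} if there is $C$ such that, for each $j\ge0$, eventually $|g|_{\tau+j}\le\rho_{\tau+j}^{Cm}$;
	\item \emph{negligible} if, for each $j\ge0$ and each $c$, eventually $|g|_{\tau+j}\le\rho_\tau^{-cm}$.
\end{enumerate}
We let $\cG^\sharp(V)$ be the group of moderate sequences modulo negligible ones.
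\end{defin}

By \eqref{eq:shift}, this is compatible with restriction and with a change of embedding.
A sequence of polynomials of degree $O(m)$ and norm at most $\rho_\tau^{O(m)}$ acts on $\cG^\sharp(V)$.
It acts by zero if it is negligible in the sense of Definition \ref{def:rings}, with $\varrho=\rho_\tau$.

\subsection{Localization}

The next lemma says that in $\cG^\sharp$ essential singularities behave like poles.

\begin{lem} \label{lem:localization}
Let $V$ be affine, let $z\in\cO(V)$ and let $V'=\{z\ne0\}$.
Then restriction induces an isomorphism $\cG^\sharp(V)[1/z^m]\simeq\cG^\sharp(V')$.
\end{lem}

\begin{proof}
We may assume that $z$ is one of the coordinates of $V$, and that $V'$ is embedded by adding the coordinate $1/z$.
Thus $V'(\rho)=V(\rho)\cap\{|z|>1/\rho\}$.

Let $g$ be moderate on $V$ and negligible on $V'$, and fix $j'>j$.
The set $V(\rho_{\tau+j})$ is covered by its intersections with $V'(\rho_{\tau+j'})$ and with $\{|z|<2/\rho_{\tau+j'}\}$.
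On the first, $z^mg$ is negligible.
On the second, it is bounded by $(2/\rho_{\tau+j'})^m\rho_{\tau+j}^{Cm}$.
As $j'$ is arbitrary, $z^mg$ is negligible on $V$.
This proves injectivity.

Now let $g$ be moderate on $V'$, with an integer exponent $C$.
Choose a sequence $T\to\infty$ with $T<\tau$, growing so slowly that $|g|_s\le\rho_s^{Cm}$ for $\tau\le s\le\tau+T+1$.
Put
\[ R=\rho_{\tau+T},\qquad g_1=z^{(4C+2)m}g . \]
For $\tau\le s\le\tau+T$, we claim that $g_1$ is bounded by $\rho_s^{-m}$ on
\[ \Omega_s=V(\rho_s)\cap\{1/R<|z|<2/\rho_s\} . \]
Indeed, $\Omega_s$ is covered by the parts where $1/\rho_{s'+1}<|z|<2/\rho_{s'}$, for $s\le s'\le\tau+T$.
On such a part $g$ is bounded by $\rho_{s'}^{2Cm}$, and $|z|\le\rho_{s'}^{-1/2}$.

The sets $V'(R)$ and $\Omega=V(R)\cap\{|z|<2/R\}$ cover $V(R)$ and meet in $\Omega_{\tau+T}$.
Since $\rH^1(V(R),\cG)=0$, on this intersection we can write $g_1=g'-g''$, with $g'$ and $g''$ bounded by $R^{-m}$ on $V'(R)$ and on $\Omega$ respectively.
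The sections $g_1-g'$ and $-g''$ glue to a section $g_2$ on $V(R)$.

For $\tau\le s\le\tau+T$, the set $V(\rho_s)$ is covered by $V'(\rho_s)$, $\Omega_s$ and $\Omega$.
So $g_2$ is bounded on it by $\rho_s^{(5C+2)m}$.
Moreover, $g_2-g_1$ is bounded by $R^{-m}$ on $V'(R)$.
Replace $g_2$ by a sufficiently close section on $V\an$.
We obtain a moderate sequence on $V$ whose restriction equals $g_1$ in $\cG^\sharp(V')$.
\end{proof}

\subsection{A vanishing criterion}

Fix a finite affine cover of $X$.
The seminorm of a cochain is the maximum of the seminorms of its components.

\begin{prop} \label{prop:criterion}
Let $i\ge1$.
Suppose that for every scale the \v Cech complex of $\cG^\sharp$ is exact in degree $i$.
Then $\rH^i(X\an,\cG)=0$.
\end{prop}

\begin{proof}
\emph{Step 1: approximate solutions.}
There is an integer $C$ such that for every $T$ there are $\sigma$ and $\tau_0$ with the following property.
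Let $\tau\ge\tau_0$ and $m\ge\Phi(\tau)$ be integers, and let $v$ be an $i$-cocycle of $\cG$ with
\begin{equation} \label{eq:input}
	|v|_s\le\rho_s^m\qquad(\tau\le s\le\tau+\sigma) .
\end{equation}
Then there is a cochain $w$ with
\[ |w|_s\le\rho_s^{Cm},\qquad|v-\delta w|_s\le\rho_{\tau+T}^{-m}\qquad(\tau\le s\le\tau+T) . \]

Suppose otherwise.
Then each $C$ has a $T$ for which there are counterexamples with $\sigma$ and $\tau$ arbitrarily large.
Arrange them in a sequence with $\sigma,\tau\to\infty$, in which each $C$ occurs infinitely often.
This gives a scale and a moderate cocycle.
By hypothesis it has a moderate primitive modulo negligible sequences.
Taking $C$ larger than the exponent of this primitive gives a contradiction.

\smallskip
\emph{Step 2: control at all radii.}
We claim that, after enlarging $C$, the conclusion of Step 1 can be replaced by
\begin{equation} \label{eq:output}
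\begin{aligned}
	|w|_s,\ |\delta w|_s&\le\kappa(s,\tau)\,\rho_s^{Cm} &&\text{for all } s\ge\tau,\\
	|v-\delta w|_s&\le\rho_{\tau+T}^{-m} &&\text{for } s\le\tau+T .
\end{aligned}
\end{equation}
Apply Step 1 with $T'=T+c_0+3$, and assume $\tau_0\ge T'$.
Put $R=\rho_{\tau+T'-2}$.
Each component of $w$ is bounded by $R^{4Cm}$ on a set $V(R^4)$.
Express it there in terms of finitely many global sections, chosen depending only on $R$.
The coefficients can be taken to be power series of absolute value at most $\kappa R^{4Cm}$ on the polydisc of radius $R^3$.

Truncate these series in degree $(4C+1)m$, and call $w'$ the resulting cochain.
By Cauchy's inequalities, $w-w'$ is bounded by $R^{-m}$ on $V(R)$.
With \eqref{eq:shift} this gives, for $s\le\tau+T$,
\[ |v-\delta w'|_s\le R^{-4m}+2^mR^{-m}\le\rho_{\tau+T}^{-m} . \]
If $\rho_\tau\le\rho_s<R$, then $|w'|_s\le2\rho_s^{Cm}$.
If $\rho_s\ge R$, the bound on the degree gives $|w'|_s\le\kappa(s,\tau)\rho_s^{(12C+2)m}$.
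So $w'$ satisfies \eqref{eq:output} with the exponent $2^{c_0}(12C+2)$, which does not depend on $T$.

\smallskip
\emph{Step 3: iteration.}
Let $C$ be as in Step 2.
Fix $T$ with $2^T\ge10C^2$, and the corresponding $\sigma$ and $\tau_0$.
Let $v$ be any $i$-cocycle of $\cG$.
Put $m_k=(3C)^km_0$.
If $m_0$ is large, we can choose $\tau_0\le\tau_1\le\cdots$ tending to infinity, with steps at most $1$, so slowly that $m_k\ge\Phi(\tau_k)$ and
\begin{equation} \label{eq:slow}
	|v|_s+(k+1)\,\kappa(s,\tau)\le2^{m_k}\qquad(\tau_0\le\tau\le s\le\tau_k+\sigma+1) .
\end{equation}
Put $\eta_0=1$ and $\eta_{k+1}=\rho_{\tau_k+T}^{-m_k}$.
Starting from $v_0=v$, we construct cocycles $v_k$ with
\[ |v_k|_s\le\eta_k\,\rho_s^{m_k}\qquad(\tau_k\le s\le\tau_k+\sigma) . \]

Given $v_k$, apply Step 2 to $v_k$ divided by a scalar of absolute value $\eta_k$.
After multiplying back we get a cochain $w_k$, and we set $v_{k+1}=v_k-\delta w_k$.
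For $s\le\tau_k+T$ we have $|v_{k+1}|_s\le\eta_{k+1}$.
For $\tau_k+T<s\le\tau_{k+1}+\sigma$, write $v_{k+1}=v-\sum_{j\le k}\delta w_j$.
Then \eqref{eq:output} and \eqref{eq:slow} give
\[ |v_{k+1}|_s\le2^{m_k}\rho_s^{Cm_k}\le\eta_{k+1}\,\rho_s^{(C+2)m_k}\le\eta_{k+1}\,\rho_s^{m_{k+1}} . \]
So the construction continues.
Finally,
\[ |w_{k+1}|_{\tau_{k+1}}\le\eta_{k+1}\,2^{m_{k+1}}\rho_{\tau_{k+1}}^{Cm_{k+1}}\le\rho_{\tau_k}^{(3C+6C^2-2^T)m_k}\le\rho_{\tau_k}^{-m_k} . \]
Since $\tau_k\to\infty$, the series $\sum w_k$ converges and $v_k\to0$ in every seminorm.
Hence $v=\delta\sum w_k$.
\end{proof}

\section{GAGA theorems} \label{sec:GAGA}

We can now prove the two theorems of the introduction.

Let $V$ be an affine scheme of finite type over a field $k$, and consider its rigid analytification over $k(\!(t)\!)$.
The analytic functions on it are the Laurent series
\begin{equation} \label{eq:expansion}
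	\sum_{e\gg-\infty}t^ea_e,\qquad a_e\in\cO(V),\qquad\operatorname{height}(a_e)=o(e) .
\end{equation}
For an affine space this is the definition of an entire function, and the general case follows by passing to a quotient.
The coefficients $a_e$ are compatible with restriction.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Present $X$ as in Section \ref{sec:review}.
Clearly (3) implies (2).

Suppose that (1) fails.
Then, for some $i>q$ and every $n$, there is an $i$-cocycle $v_n$ of $\cO_X$ of height $\le m_n$ with no primitive of height $\le nm_n$.
Pass to a subsequence along which $e_n=nm_n$ is strictly increasing.
By \eqref{eq:expansion}, $v=\sum t^{e_n}v_n$ is a cocycle on $X\rig$.
If $v=\delta w$, then the coefficient of $t^{e_n}$ in $w$ is a primitive of $v_n$ of height $o(nm_n)$, which is impossible.
So (2) implies (1).

Now assume (1).
Let $\bK$ be $\C$ or $\C(\!(t)\!)$, and let $\cG$ be a coherent sheaf on the analytification of $X$ over $\bK$.
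Fix a scale $(\tau,m)$, and form $S^\sharp$ over $\bK$ with $\varrho=\rho_\tau$.
By Lemma \ref{lem:localization}, the modules $\cG^\sharp(X\cap\{y_J\ne0\})$ glue to a quasi-coherent sheaf on $U_{S^\sharp}$.
This scheme is a quasi-compact open subset of $\Spec(S^\sharp)$, so the sheaf comes from its module $M$ of global sections.
Thus the \v Cech complex of $\cG^\sharp$ is $\Ch(M)$, and $M$ is killed by $I$.
By Proposition \ref{prop:criterion}, it remains to show that $\Hh^i(M)=0$ for $i>q$.

For $\bK=\C$ this is Theorem \ref{thm:norms}.
For $\bK=\C(\!(t)\!)$, Lemma \ref{lem:sorite}(2) reduces us to $M=S^\sharp/IS^\sharp$.
Let $v=\sum t^ev_e$ be a moderate cochain representing a cocycle.
There is a sequence $e_0$, with $t^{e_0}$ negligible, such that $v_e$ is a cocycle modulo $I$ for $e<e_0$.
Each $v_e$ has height $O(m)$, uniformly in $e$.
By (1) we have $v_e\equiv\delta w_e$ modulo $I$ for $e<e_0$, with all heights $O(m)$.
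Then $\sum_{e<e_0}t^ew_e$ is a moderate primitive of $v$ in $\Ch(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
Let $\cG$ be a coherent sheaf on $X\an$.
Fix a finite affine cover of $X$.
For each inclusion $V'\subset V$ between intersections of its members, fix a finite cover of $V'$ by principal open subsets of $V$.

Let $(\tau,m)$ be a scale.
Multiplying $m$ by a factor between $1$ and $p$ does not change $\cG^\sharp$.
We may therefore assume that every $m_n$ is a power of $p$.
Then $a\mapsto a^m$ is a ring homomorphism.
It sends each $a\in\cO(V)$ to a sequence of polynomials of degree $O(m)$ and norm at most $C^m$.
Through it, $\cG^\sharp(V)$ becomes an $\cO(V)$-module, compatibly with restriction.

Consider the map
\[ \cG^\sharp(V)\otimes_{\cO(V)}\cO(V')\longrightarrow\cG^\sharp(V') . \]
By Lemma \ref{lem:localization}, it becomes an isomorphism on each of the chosen principal open subsets, so it is an isomorphism.
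Therefore $\cG^\sharp$ defines a quasi-coherent sheaf on the scheme $X$ itself.
Since $X$ is noetherian, its cohomology vanishes in degrees $>\cd(X)$.
Proposition \ref{prop:criterion} gives $\cd(X\an)\le\cd(X)$.

Suppose finally that $\bK=k(\!(t)\!)$ and that $X$ comes from $X_0$ over $k$.
Let $\cF$ be coherent on $X_0$.
Taking the coefficient of $t^0$ in \eqref{eq:expansion} is $\cO(V)$-linear.
It exhibits the \v Cech complex of $\cF$ as a retract of that of its analytification.
Hence $\cd(X)\le\cd(X_0)\le\cd(X\an)$.
\end{proof}

\section{Applications} \label{sec:applications}

We work over $\C$.
If $A$ is an ample line bundle on a quasi-projective scheme $X$, the associated $\mathbb G_m$-torsor $\widehat X\to X$ is quasi-affine.
We call it a \emph{cone} over $X$.

\begin{lem} \label{lem:cone}
If a cone over $X$ satisfies the conditions of Theorem \ref{thm:transfer}, then $\cd(X\an)\le q$.
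\end{lem}

\begin{proof}
Take an affine cover of $X$ and its preimage in $\widehat X$.
Averaging over the unit circle exhibits the \v Cech complex of a coherent analytic sheaf as a retract of that of its pullback.
\end{proof}

\subsection{Two sources of linear bounds}

\begin{prop}
Let a reductive group $G$ act on a smooth affine variety $\Spec(R)$, and let $X$ be an open subset of $\Spec(R^G)$.
Then $\cd(X\an)\le\cd(X\rig)=\cd(X)$.
\end{prop}

\begin{proof}
We check condition (1) for $q=\cd(X)$.
Suppose first that $G$ is trivial.
The ring $\mathcal D$ of differential operators on $R$ is generated by finitely many functions and vector fields.
Give the functions weight $1$ and the vector fields a large weight.
The associated graded ring is then commutative and finitely generated.

The Bernstein--Sato equation $P(s)y_J^{s+1}=\beta(s)y_J^s$, with $\beta\ne0$ and $P\in\mathcal D[s]$, holds on $R$ \cite{MN91}.
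It shows that the $\mathcal D$-module $R[1/y_J]$ is generated by one negative power of $y_J$.
It also shows that $y_J^{-m}$ has level $O(m)$ in the resulting good filtration.
This filtration and the height therefore agree up to a bounded factor.
The \v Cech differential is $\mathcal D$-linear.
By the Artin--Rees property of good filtrations, a coboundary of level $m$ has a primitive of level $m+C$.
This proves (1).

In general, the preimage $X'\subset\Spec(R)$ is affine over $X$.
So $\cd(X')\le q$, and $X'$ satisfies (1).
Embed $\Spec(R)$ equivariantly in a representation of $G$.
The Reynolds operator retracts the \v Cech complex of $X'$ onto that of $X$, and it multiplies heights by at most a constant.
\end{proof}

A line bundle $L$ on a projective variety is \emph{$q$-ample} if, for every coherent $\cF$, one has $\rH^i(\cF\otimes L^\mu)=0$ for $i>q$ and $\mu\gg0$.

\begin{prop}
Let $D$ be an effective Cartier divisor on a projective variety $Y$, with $\cO(D)$ $q$-ample.
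Then a cone over $Y\smallsetminus D$ satisfies the conditions of Theorem \ref{thm:transfer}.
\end{prop}

\begin{proof}
Let $A$ be a sufficiently high power of an ample line bundle, so that $A'=A(-D)$ is very ample.
By Totaro's uniformity theorem \cite[\S6 and Lemma 3.2]{Tot13}, there is $C$ such that
\[ \rH^i(Y,A^k(\mu D))=0\qquad\text{for } i>q,\ k\in\Z,\ \mu\ge C(|k|+1) . \]
Let $s$ be the canonical section of $\cO(D)$, and let $u_0,\dots,u_b$ be a basis of $\rH^0(Y,A')$.
The cone is the open subset of $\Spec\bigoplus_{k\ge0}\rH^0(Y,A^k)$ where some $y_j=su_j$ is nonzero.

It suffices to treat a cocycle of height $\le m$ which is homogeneous, of weight $k=O(m)$.
Take $\mu=C_1m$ and $\nu=C_2m$, with constants $C_2\gg C_1\gg0$, and put $L=A^k(\mu D)$.
The Koszul complex of the $u_j^\nu$ gives a complex with terms
\[ \bigoplus_{|J|=i+1}\rH^0\big(Y,L\otimes A'^{\,\nu|J|}\big) . \]
By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz04}, these line bundles have no higher cohomology.
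So the complex computes $\rH^*(Y,L)$, and it is exact in degrees $>q$.
Division by $s^\mu\prod_{j\in J}u_j^\nu$ identifies it with a subcomplex of the \v Cech complex of the cone.
This subcomplex contains the given cocycle, and all its elements have height $O(m)$.
\end{proof}

\subsection{Derived schemes}

\begin{cor}
Let $X$ be a derived scheme locally almost of finite presentation over $\C$.
Suppose that its truncation is quasi-projective, with a cone satisfying the conditions of Theorem \ref{thm:transfer}.
Let $\cF$ be a coherent sheaf on $X\an$ with $\pi_j\cF=0$ for $j<0$.
Then $\rH^i(X\an,\cF)=0$ for $i>q$.
\end{cor}

\begin{proof}
By \cite{Por19}, $X\an$ is a derived analytic space whose truncation is the classical analytification of the truncation of $X$.
Its underlying topological space has finite covering dimension.
So $\rH^i(X\an,\cF)$ has a finite filtration by subquotients of the groups $\rH^{i+j}(X\an,\pi_j\cF)$, $j\ge0$.
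These vanish by Lemma \ref{lem:cone}.
\end{proof}

\section{Appendix: two inequalities}

\subsection{A quantitative Bernstein inequality}

We keep the notation $W_\nu$ of Section \ref{sec:norms}.

\begin{lem} \label{lem:Bernstein}
There are $c,C>0$, depending only on $N$, with the following property.
Let $\varphi$ be a linear form on $W_{2m}$, and let $H=(\varphi(AB))$, where $A$ and $B$ run through the basis of $W_m$.
Suppose that $H=H'+H''$, where $H'$ has rank $\le cm^N$ and the entries of $H''$ have absolute value $\le\sigma$.
Then $|\varphi(1)|\le C^m\sigma$.
\end{lem}

\begin{proof}
Left multiplication by $z_i$ or $\xi_i$ has $\ell^1$-norm at most $3$ on $W_{2m}$.
So every word of length $\le2m$ in these generators has norm at most $C^m$.
All dimensions below are polynomial in $m$, and are absorbed in $C^m$.

Let $j=\lfloor m/3\rfloor$, and choose $c$ such that $(cm^N)^2<\dim W_j$ for all $m\ge1$.
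For $P\in W_j$ let $H_P=(\varphi(APB))$, where $A$ and $B$ run through the basis of $W_{2j}$.

Since $PB\in W_m$, each column of $H_P$ is a combination of restricted columns of $H$, with coefficients at most $C^m\|P\|$.
It is therefore within $C^m\sigma\|P\|$ of the span of the restricted columns of $H'$.
The same holds for the rows.
Let $\pi$ and $\pi'$ be the orthogonal projections onto these two spans.
Then
\[ \|H_P-\pi H_P\pi'\|\le C^m\sigma\|P\| . \]
The linear map $P\mapsto\pi H_P\pi'$ has rank at most $(cm^N)^2<\dim W_j$.
Hence there is $P$ with $\|P\|=1$ and $\|H_P\|\le C^m\sigma$.

Identify $z^\alpha\xi^\beta$ with the corresponding monomial in $2N$ commuting variables $x=(z,\xi)$, and write $P=\sum p_\gamma x^\gamma$.
Taylor's formula reads
\[ p_\gamma=\sum_{\alpha}\frac{(-x)^\alpha}{\alpha!\,\gamma!}\,\partial_x^{\alpha+\gamma}P , \]
and only terms with $|\alpha+\gamma|\le j$ occur.
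In the Weyl algebra, multiplication by the variable $z_i$ is left multiplication, and multiplication by the variable $\xi_i$ is right multiplication.
The two partial derivatives are $m[\xi_i,-]$ and $-m[z_i,-]$.
So $p_\gamma\cdot1$ is a combination of products $APB$, where $A$ and $B$ are words of length $\le2j$.
The sum of the absolute values of the coefficients is at most
\[ \sum_{\alpha}\frac{(2m)^{|\alpha|+|\gamma|}}{\alpha!\,\gamma!}\le e^{8Nm} . \]
Applying $\varphi$ gives $|p_\gamma|\,|\varphi(1)|\le C^m\|H_P\|$ for all $\gamma$.
Since $\|P\|=1$, the lemma follows.
\end{proof}

\subsection{Integer polynomials near a fixed point}

The \emph{size} of a nonzero $P\in\Z[x_1,\dots,x_M]$ is $\deg P+\log\|P\|_1$, where $\|P\|_1$ is the sum of the absolute values of its coefficients.
Distances in $\C^M$ are taken for the maximum norm.

\begin{lem} \label{lem:Gelfond}
Let $w\in\C^M$ and $\nu>0$.
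There is $\varepsilon_0\in(0,1)$ with the following property.
Let $0<\varepsilon\le\varepsilon_0$ and $T\ge1$, and let $P$ be an integer polynomial of size $\le T$ with $P(w)\ne0$.
Then some conjugate $w'$ of $w$ satisfies $|w'-w|\le\varepsilon$ and $|P(w')|>\varepsilon^{\nu T}$.
\end{lem}

\begin{proof}
We use induction on $M$.
For $M=0$ the polynomial $P$ is a nonzero integer.
Below, the constants $c,C>0$ depend only on $w$ and $\nu$, and $\varepsilon$ is small in terms of them.

Suppose first that some coordinate, say $w_M$, is algebraic over the field generated by $u=(w_1,\dots,w_{M-1})$.
Choose an integer polynomial $Q$ such that $Q(u,x_M)$ is a scalar multiple of its minimal polynomial, and such that the leading coefficient of $Q$ in $x_M$ does not vanish at $u$.
The resultant $R$ of $Q$ and $P$ with respect to $x_M$ has size $\le CT$, and $R(u)\ne0$.
By induction, there is a conjugate $u'$ of $u$ with $|u'-u|\le\varepsilon^2$ and $|R(u')|>\varepsilon^{\nu T/2}$.
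Since $w_M$ is a simple root, $Q(u',x_M)$ has a root $w'_M$ within $\varepsilon$ of $w_M$.
The point $w'=(u',w_M')$ is conjugate to $w$.
The other roots and the leading coefficient are bounded, so
\[ |P(w')|\ge C^{-T}|R(u')|>\varepsilon^{\nu T} . \]

Suppose now that the coordinates of $w$ are algebraically independent.
Its conjugates are then dense in $\C^M$.
Let $\|P\|_\varepsilon$ be the maximum of $|P|$ on the polydisc of center $w$ and radius $\varepsilon$.
We assume that $\|P\|_\varepsilon\le\varepsilon^{\nu T}$ and derive a contradiction.

We first reduce to an irreducible polynomial.
Let $\mu(P)$ be the Mahler measure of $P$, and let $\mu_\varepsilon(P)$ be that of $P(w+\varepsilon x)$.
The Mahler measure is multiplicative and at most the maximum on the unit polydisc.
It satisfies $\|Q\|_1\le2^{M\deg Q}\mu(Q)$.
The quantity $\ell(P)=\deg P+\log\mu(P)$ is additive and lies between $0$ and $T$.
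Since $\mu_\varepsilon(P)<\varepsilon^{\nu\ell(P)/2}$, some irreducible factor $Q$ of $P$ in $\Z[x]$ satisfies $\mu_\varepsilon(Q)<\varepsilon^{\nu\ell(Q)/2}$.
This factor is not constant.
Replacing $P$ by $Q$ and $T$ by the size of $Q$, we may assume that $P$ is irreducible and nonconstant, and that
\[ \|P\|_\varepsilon\le\varepsilon^{cT} . \]
There are finitely many polynomials of bounded size, and none vanishes at $w$.
So $T$ is large when $\varepsilon$ is small, and $h=\lfloor cT/2\rfloor\ge cT/4$.

Write
\[ P=\sum_{j=0}^ep_j(x_1,\dots,x_{M-1})\,(x_M-w_M)^j,\qquad p_e\ne0 . \]
On the polydisc of radius $\varepsilon$, Cauchy's inequalities give $|p_j|\le C^T$ for all $j$, and $|p_j|\le\varepsilon^{cT/2}$ for $j\le h$.
If $e\le h$, the integer polynomial $p_e$ contradicts the induction hypothesis.

If $e>h$, let $R$ be the resultant of $P$ and $\partial P/\partial x_M$ with respect to $x_M$.
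It is a nonzero integer polynomial of size $\le CT^2$.
We can compute it from the Sylvester matrix in the powers of $x_M-w_M$.
In the $h$ columns corresponding to the lowest powers, all entries are at most $T\varepsilon^{cT/2}$.
Therefore
\[ \|R\|_\varepsilon\le C^{T^2}\varepsilon^{c^2T^2/8} . \]
For small $\varepsilon$, this again contradicts the induction hypothesis.
\end{proof}

\end{document}
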